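\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Stationary fluctuations by duality]{Convergence of stationary fluctuations:\\ a short proof by duality}
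\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the \emph{black box} theorem of Labb\'e, Laslier, Toninelli and Zambotti on the convergence of stationary Markov processes. The idea is to let the resolvents act on measures rather than on functions. The assumptions then give the value of the resolvents on an explicit family of measures, and show that this family spans a dense subspace for the dual bounded Lipschitz norm. Convergence of the resolvents follows from the triangle inequality. This removes the compactness argument of the original proof, together with its projections and its modified Arzel\`a--Ascoli theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is concerned with a criterion for the convergence in law of stationary Markov processes, due to Labb\'e, Laslier, Toninelli and Zambotti~\cite[Theorem 2.6]{LLTZ}. Their ``black box theorem'' identifies the limit of a tight sequence of processes from a uniform Lipschitz bound on the resolvents and from the convergence of some static quantities. It makes it possible to derive stochastic PDEs from microscopic dynamics without a Boltzmann--Gibbs principle, and it is applied in~\cite{LLTZ} to the zero-range process and to a pair of mutually reflected interfaces.

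The method goes back to the work of Zambotti on $\nabla\phi$ interfaces above a wall~\cite{Zam04} and on gradient systems in Hilbert spaces~\cite{Zam06}. In~\cite{Zam06}, as in~\cite{LLTZ}, the proof is by compactness: one extracts a converging subsequence from the resolvents $\cR^N_\lambda f$ of the approximating processes, passes to the limit in the equation that they solve, and concludes by uniqueness. In the generality of~\cite{LLTZ} this takes some work, because these functions are defined on varying subsets $E_N$ of a metric space $E$. They are compared through projections that may be discontinuous. This leads to a modified Arzel\`a--Ascoli theorem, then to a lemma on integrals that localises on compact sets, and finally to a convergence statement for resolvents of $N$-dependent functions, see~\cite[Theorem 2.7, Lemmas 2.10 and 2.11]{LLTZ}.

\medskip

We prove the same theorem without extracting any limit of functions. With the notation of Section~\ref{Sec:BlackBox}, the weak resolvent equations that appear in the assumptions can be read as identities between measures:
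\begin{equation}\label{Eq:Idea}
\big(\psi\,(\lambda m_N-\Sigma_N^\psi)\big)\cR^N_\lambda=\psi\,m_N\;,\qquad
\big(\psi\,(\lambda m-\Sigma^\psi)\big)\cR_\lambda=\psi\,m\;.
\end{equation}
On these particular measures the convergence of the resolvents is obvious, since the invariant measures $m_N$ converge to $m$. Our main observation is that no other measure needs to be considered: by the Hahn--Banach theorem, the uniqueness assumed for the limiting equation implies that the real and imaginary parts of the measures $\psi\,(\lambda m-\Sigma^\psi)$ span a \emph{dense} subspace for the dual bounded Lipschitz norm. The Lipschitz bound on the resolvents is what is needed to pass from a dense subspace to its closure. Working with measures also makes it immediate to iterate the resolvents, because weak convergence is preserved under multiplication by a bounded continuous function.

\medskip

The tools are all classical. Deducing the convergence of resolvents from a uniform bound and a dense range is the argument behind the Trotter--Kato theorem, see~\cite{Trotter} and~\cite[Theorem VIII.1.5]{Kato}. The facts that we use on the dual bounded Lipschitz norm go back to Dudley~\cite{Dud66}, and the duality between measures and Lipschitz functions to Arens and Eells~\cite{AE}, see also~\cite[Theorem 3.7]{HW}; we include the proofs, which take a few lines. This norm was used by Hille and Ziemla\'nska~\cite{HZ} to obtain product formulae for Markov semigroups, on the basis of a Schur-type property of measures~\cite{HSWZ}. To handle the varying state-spaces we use McShane's extension formula~\cite{McShane}, as Suzuki~\cite{Suzuki} does for Brownian motions on converging metric measure spaces. Finally, the passage from resolvents to processes by Laplace transform is that of~\cite[Section 2.1]{LLTZ}. What we add is the remark that the black box theorem is a statement of Trotter--Kato type on the space of measures. No result of~\cite{LLTZ} is used, and we do not revisit the verification of the assumptions for specific models.

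\subsection*{Organization of the paper}
The theorem is stated and proved in Section~\ref{Sec:BlackBox}. In Section~\ref{Sec:Other} we record that the proof uses only part of the assumptions, and covers non-stationary initial conditions.

\section{The black box theorem}\label{Sec:BlackBox}

Let $(E,d)$ be a separable metric space, which need not be complete. We write $C_b(E)$ for the Banach space of bounded continuous real functions on $E$, and $\BL$ for the subspace of Lipschitz ones, with the norm $\|f\|_\BL:=\|f\|_\infty\vee[f]_{\Lip(E)}$. Here $[f]_{\Lip(A)}$ is the Lipschitz constant of $f$ on $A$. Given a finite (possibly complex) Borel measure $\rho$, we set $\rho(f):=\int f\,d\rho$ and we let $g\rho$ be the measure with density $g$ with respect to $\rho$. Weak convergence, denoted by $\rho_N\Rightarrow\rho$, means that $\rho_N(f)\to\rho(f)$ for all $f\in C_b(E)$. It implies that $g\rho_N\Rightarrow g\rho$ for every bounded continuous $g:E\to\C$.

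All Markov processes are time-homogeneous, with transition functions that are jointly measurable in time and space, so that their resolvents are defined. The five assumptions below are those of~\cite{LLTZ}, with the same numbering.

\subsection*{The limiting process}

Let $u$ be a c\`adl\`ag Markov process in $E$ with an invariant probability measure $m$ of full support, whose semigroup $(P_t)_{t\ge0}$ is strongly continuous on $L^2(m)$. For $\lambda>0$, the resolvent acts on bounded Borel functions $f$ and on finite measures $\rho$ by
$$
\cR_\lambda f(x):=\int_0^\infty e^{-\lambda t}P_tf(x)\,dt\;,\qquad (\rho\cR_\lambda)(f):=\rho(\cR_\lambda f)\;.
$$

\begin{assumption}[Characterization]\label{Ass:Charac}
We are given a set $\cC$ of bounded continuous functions $\psi:E\to\C$ and finite complex measures $(\Sigma^\psi)_{\psi\in\cC}$ on $E$. For all $\lambda>0$ and $f\in\BL$, the system
\begin{equation}\label{Eq:Limit}
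\int_E F\psi\;d(\lambda m-\Sigma^\psi)=\int_E f\psi\;dm\;,\qquad\psi\in\cC\;,
\end{equation}
has exactly one solution $F\in\BL$, namely $F=\cR_\lambda f$.
\end{assumption}

\subsection*{The approximating processes}

For $N\ge1$, let $u_N$ be a Markov process in a subset $E_N$ of $E$, with resolvent $\cR^N_\lambda$ and with an invariant probability measure $m_N$ of full support in $E_N$. Measures on $E_N$ are also viewed as measures on $E$, and functions on $E$ are restricted to $E_N$ without further mention.

\begin{assumption}[State-space]\label{Ass:State}
Every point of $E$ has a nearest point in $E_N$, and $m_N\Rightarrow m$.
\end{assumption}

\begin{assumption}[Tightness]\label{Ass:Tight}
The space $E$ embeds continuously into a Polish space $E^-$, and the processes $u_N$, started from $m_N$, form a tight sequence in $\bbD:=\bbD([0,\infty),E^-)$.
\end{assumption}

\begin{assumption}[Equicontinuity]\label{Ass:Equi}
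For each $\lambda>0$ there is $C_\lambda<\infty$ such that $[\cR^N_\lambda f]_{\Lip(E_N)}\le C_\lambda[f]_{\Lip(E_N)}$ for all $N$ and all Lipschitz $f:E_N\to\R$.
\end{assumption}

\begin{assumption}[Discrete characterization]\label{Ass:IbPF}
For each $\psi\in\cC$ there are finite complex measures $\Sigma^\psi_N$ on $E_N$ such that $\Sigma_N^\psi\Rightarrow\Sigma^\psi$ and, for all $\lambda>0$ and $f\in L^2(m_N)$,
\begin{equation}\label{Eq:Discrete}
\int_{E_N}(\cR^N_\lambda f)\,\psi\;d(\lambda m_N-\Sigma_N^\psi)=\int_{E_N}f\psi\;dm_N\;.
\end{equation}
\end{assumption}

\begin{theorem}[Labb\'e, Laslier, Toninelli, Zambotti]\label{Th:BlackBox}
Under Assumptions \ref{Ass:Charac}--\ref{Ass:IbPF}, the process $u_N$ started from $m_N$ converges in law in $\bbD([0,\infty),E^-)$, as $N\to\infty$, to the process $u$ started from $m$.
\end{theorem}

The proof occupies the next three subsections.

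\subsection{Reduction to a statement on measures}\label{Subsec:Reduction}

We will establish the following.

\begin{proposition}\label{Prop:Resolv}
Let $\nu_N$ and $\nu$ be finite non-negative measures on $E_N$ and $E$ respectively. If $\nu_N\Rightarrow\nu$, then $\nu_N\cR^N_\lambda\Rightarrow\nu\cR_\lambda$ for every $\lambda>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Th:BlackBox}, given Proposition \ref{Prop:Resolv}]
By tightness, it suffices to show that any subsequential limit in law $v$ of $(u_N)_N$ has the law of $u$. Fix $\lambda_1,\ldots,\lambda_n>0$ and non-negative $f_1,\ldots,f_n\in C_b(E^-)$, whose restrictions to $E$ belong to $C_b(E)$. For $w\in\bbD$ and $t\in\R_+^n$, set
$$
H_t(w):=\prod_{j=1}^nf_j\big(w(t_1+\ldots+t_j)\big)\;,\qquad
\Phi(w):=\int_{\R_+^n}e^{-\sum_j\lambda_jt_j}H_t(w)\,dt\;.
$$
By the Markov property and Fubini's theorem, $\E[\Phi(u_N)]$ and $\E[\Phi(u)]$ are the total masses of the measures $\nu_N^n$ and $\nu^n$ defined by $\nu^0_N:=m_N$, $\nu^0:=m$ and
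\begin{equation}\label{Eq:Recursion}
\nu_N^j:=f_j\,\big(\nu_N^{j-1}\cR^N_{\lambda_j}\big)\;,\qquad
\nu^j:=f_j\,\big(\nu^{j-1}\cR_{\lambda_j}\big)\;,\qquad 1\le j\le n\;.
\end{equation}
Proposition~\ref{Prop:Resolv} gives $\nu_N^j\Rightarrow\nu^j$ by induction on $j$, so that $\E[\Phi(u_N)]\to\E[\Phi(u)]$.

Convergence in $\bbD$ implies pointwise convergence outside a countable set of times~\cite[Section 3.5]{EK}. By dominated convergence, the bounded map $\Phi$ is thus continuous on $\bbD$, and we obtain $\E[\Phi(v)]=\E[\Phi(u)]$. Since the $\lambda_j$ are arbitrary, the bounded functions $t\mapsto\E[H_t(v)]$ and $t\mapsto\E[H_t(u)]$ have the same Laplace transform, and therefore agree almost everywhere. Approximating any $t\in\R^n_+$ from above in each coordinate and using the right-continuity of the paths, we see that they agree everywhere. Hence $v$ and $u$ have the same finite-dimensional distributions, and these determine the law on $\bbD$~\cite[Proposition 3.7.1]{EK}.
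\end{proof}

\subsection{A norm on measures}

Let $\cM$ be the real vector space of finite signed Borel measures on $E$, with the norm
$$
\|\rho\|_*:=\sup\big\{|\rho(f)|:\|f\|_\BL\le1\big\}\;.
$$
Note that
\begin{equation}\label{Eq:Dirac}
\|\delta_x\|_*\le1\;,\qquad\|\delta_x-\delta_y\|_*\le d(x,y)\;.
\end{equation}
The next lemma and its method of proof are classical, see~\cite{Dud66}. We use Schur's theorem~\cite[Theorem 2.3.6]{AK}: a sequence $(a_N)_N$ that converges weakly to $0$ in $\ell^1$ converges to $0$ in norm.\footnote{Here is the argument. Suppose that $\|a_N\|_{\ell^1}>3\delta>0$ for infinitely many $N$. As each coordinate tends to $0$, we can choose inductively $N_1<N_2<\ldots$ among these indices, and consecutive finite intervals $I_1,I_2,\ldots$, such that $\sum_{k\notin I_j}|a_{N_j}(k)|<\delta$. Let $b_k$ be the sign of $a_{N_j}(k)$ for $k\in I_j$. Then $\sum_kb_ka_{N_j}(k)>\delta$ for all $j$, a contradiction.}

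\begin{lemma}\label{Lemma:Norm}
\begin{enumerate}
\item The measures with finite support are dense in $\cM$.
\item If a sequence in $\cM$ satisfies $\rho_N\Rightarrow\rho$, then $\|\rho_N-\rho\|_*\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps>0$ and a dense sequence $(x_k)_{k\ge1}$ in $E$. Set $g_0:=0$ and
$$
g_k(x):=1\wedge\Big(2-\eps^{-1}\min_{j\le k}d(x,x_j)\Big)^+\;,\qquad\chi_k:=g_k-g_{k-1}\;.
$$
Each $\chi_k$ is continuous, non-negative and vanishes outside the ball $B(x_k,2\eps)$. On $B(x_j,\eps)$ we have $g_k=1$ for all $k\ge j$, so the sum $\sum_k\chi_k$ is locally finite and equal to $1$. Consequently $\sum_kb_k\chi_k\in C_b(E)$ for every $b\in\ell^\infty$, and $\|f-\sum_kf(x_k)\chi_k\|_\infty\le2\eps$ whenever $\|f\|_\BL\le1$. For any $\rho\in\cM$ the sequence $(\rho(\chi_k))_k$ is in $\ell^1$, and the last bound yields
\begin{equation}\label{Eq:Approx}
\Big\|\rho-\sum_k\rho(\chi_k)\,\delta_{x_k}\Big\|_*\le2\eps\,\|\rho\|_\TV\;,
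\end{equation}
where $\|\rho\|_\TV$ is the norm of $\rho$ as a linear form on $C_b(E)$. Truncating the series gives (1).

For (2) we may assume that $\rho=0$. By the Banach--Steinhaus theorem, $M:=\sup_N\|\rho_N\|_\TV$ is finite. For every $b\in\ell^\infty$ we have $\sum_kb_k\rho_N(\chi_k)=\rho_N(\sum_kb_k\chi_k)\to0$, so that $\sum_k|\rho_N(\chi_k)|\to0$ by Schur's theorem. Now~\eqref{Eq:Approx} gives $\limsup_N\|\rho_N\|_*\le2\eps M$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Density and convergence of the resolvents}

Fix $\lambda>0$, and let $\cA$ be the linear subspace of $\cM$ formed by the measures
\begin{equation}\label{Eq:alpha}
\alpha=\re\sum_{j=1}^pc_j\,\psi_j\,(\lambda m-\Sigma^{\psi_j})\;,\qquad p\ge0\;,\quad c_j\in\C\;,\quad\psi_j\in\cC\;.
\end{equation}

\begin{lemma}\label{Lemma:Dense}
The subspace $\cA$ is dense in $\cM$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, we have to show that a continuous linear form $\ell$ on $\cM$ that vanishes on $\cA$ is zero. By~\eqref{Eq:Dirac}, the function $G(x):=\ell(\delta_x)$ belongs to $\BL$. The continuous linear forms $\ell$ and $\rho\mapsto\rho(G)$ agree on measures with finite support, hence on $\cM$ by Lemma~\ref{Lemma:Norm}~(1). Thus $\alpha(G)=0$ for all $\alpha\in\cA$. Since $\cA$ contains the real and imaginary parts of each $\psi\,(\lambda m-\Sigma^\psi)$, the function $G$ solves~\eqref{Eq:Limit} with $f=0$. Uniqueness in Assumption~\ref{Ass:Charac} forces $G=0$, and so $\ell=0$.
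\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Resolv}]
By the portmanteau theorem, weak convergence of finite non-negative measures can be tested on bounded Lipschitz functions, see~\cite[Theorem 11.3.3]{Dud02}. We therefore fix $f\in\BL$, set $F:=\cR_\lambda f$ and $F_N:=\cR^N_\lambda f$, and show that $\nu_N(F_N)\to\nu(F)$.

By Assumptions~\ref{Ass:Charac} and~\ref{Ass:Equi}, and since $|F_N|\le\|f\|_\infty/\lambda$, there is $K<\infty$ such that $F$ and all the $F_N$ are $K$-Lipschitz and bounded by $K$. McShane's formula
$$
x\mapsto K\wedge\inf_{y\in E_N}\big(F_N(y)+K\,d(x,y)\big)
$$
extends $F_N$ to a function on $E$, still denoted by $F_N$, with $\|F_N\|_\BL\le K$.

Take $\alpha\in\cA$, written as in~\eqref{Eq:alpha}, and set
$$
\alpha_N:=\re\sum_{j=1}^pc_j\,\psi_j\,(\lambda m_N-\Sigma_N^{\psi_j})\;,\qquad h:=\re\sum_{j=1}^pc_j\,\psi_j\in C_b(E)\;.
$$
Equations~\eqref{Eq:Discrete} and~\eqref{Eq:Limit} give $\alpha_N(F_N)=m_N(hf)$ and $\alpha(F)=m(hf)$. Therefore
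$$
\nu_N(F_N)-\nu(F)=(\nu_N-\alpha_N)(F_N)-(\nu-\alpha)(F)+(m_N-m)(hf)\;,
$$
and so
\begin{equation}\label{Eq:Main}
|\nu_N(F_N)-\nu(F)|\le K\|\nu_N-\alpha_N\|_*+K\|\nu-\alpha\|_*+|(m_N-m)(hf)|\;.
\end{equation}
By Assumptions~\ref{Ass:State} and~\ref{Ass:IbPF}, the last term tends to $0$ and $\nu_N-\alpha_N\Rightarrow\nu-\alpha$. By Lemma~\ref{Lemma:Norm}~(2), the right-hand side of~\eqref{Eq:Main} thus converges to $2K\|\nu-\alpha\|_*$. By Lemma~\ref{Lemma:Dense}, we can choose $\alpha$ so as to make this limit arbitrarily small.
\end{proof}

This completes the proof of Theorem~\ref{Th:BlackBox}.

\begin{remark}\label{Rk:Versions}
We have defined the resolvents at every point. If one views them as operators on $L^2(m)$ and $L^2(m_N)$, and reads the assumptions as statements on continuous versions of $\cR_\lambda f$ and $\cR^N_\lambda f$, the theorem follows in the same way. Indeed, let $F$ and $F_N$ be these versions; the bound $|F_N|\le\|f\|_\infty/\lambda$ persists because $m_N$ has full support. The proof of Proposition~\ref{Prop:Resolv} is then unchanged provided that $\nu\ll m$ and $\nu_N\ll m_N$. By invariance of $m$ and $m_N$, this is the case for all the measures in~\eqref{Eq:Recursion}.
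\end{remark}

\section{Other initial conditions}\label{Sec:Other}

With resolvents defined at every point, the proof did not use the existence of nearest points, the full support of $m$ and $m_N$, or the strong continuity of the semigroup. It did not use the invariance of $m$ and $m_N$ either: apart from being the initial laws, they only serve as reference measures in~\eqref{Eq:Idea}. We thus have the following statement at no extra cost. For reversible diffusions in a Hilbert space, convergence from deterministic initial conditions was already obtained in~\cite[Theorem 2.1]{Zam06}.

\begin{theorem}
Let $E$ be a separable metric space, continuously embedded into a Polish space $E^-$. Let $u$ be a c\`adl\`ag Markov process in $E$ and let $u_N$ be Markov processes in subsets $E_N$ of $E$. Suppose that Assumptions~\ref{Ass:Charac}, \ref{Ass:Equi} and~\ref{Ass:IbPF} hold for bounded Lipschitz functions $f$, with some probability measures $m_N$ on $E_N$ and $m$ on $E$ such that $m_N\Rightarrow m$. If $u_N(0)$ converges in law to $u(0)$ in $E$ and if $(u_N)_N$ is tight in $\bbD([0,\infty),E^-)$, then $u_N$ converges in law to $u$ in that space.
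\end{theorem}

\begin{proof}
In Subsection~\ref{Subsec:Reduction}, start the recursion~\eqref{Eq:Recursion} from the laws of $u_N(0)$ and $u(0)$. Nothing else changes.
\end{proof}

\begin{thebibliography}{HSWZ17}

\bibitem[AE56]{AE}
R.~F. Arens and J.~Eells, Jr.
\newblock On embedding uniform and topological spaces.
\newblock \emph{Pacific J. Math.} \textbf{6} (1956), 397--403.

\bibitem[AK06]{AK}
F.~Albiac and N.~J. Kalton.
\newblock \emph{Topics in Banach Space Theory}.
\newblock Springer, 2006.

\bibitem[Dud66]{Dud66}
R.~M. Dudley.
\newblock Convergence of Baire measures.
\newblock \emph{Studia Math.} \textbf{27} (1966), 251--268.

\bibitem[Dud02]{Dud02}
R.~M. Dudley.
\newblock \emph{Real Analysis and Probability}.
\newblock Cambridge University Press, 2002.

\bibitem[EK86]{EK}
S.~N. Ethier and T.~G. Kurtz.
\newblock \emph{Markov Processes: Characterization and Convergence}.
\newblock Wiley, 1986.

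\bibitem[HSWZ17]{HSWZ}
S.~C. Hille, T.~Szarek, D.~T.~H. Worm and M.~A. Ziemla\'nska.
\newblock On a Schur-like property for spaces of measures and its consequences.
\newblock arXiv:1703.00677, 2017.

\bibitem[HW09]{HW}
S.~C. Hille and D.~T.~H. Worm.
\newblock Embedding of semigroups of Lipschitz maps into positive linear semigroups on ordered Banach spaces generated by measures.
\newblock \emph{Integral Equations Operator Theory} \textbf{63} (2009), 351--371.

\bibitem[HZ18]{HZ}
S.~C. Hille and M.~A. Ziemla\'nska.
\newblock Lie--Trotter product formula for locally equicontinuous and tight Markov semigroups.
\newblock arXiv:1807.07728, 2018.

\bibitem[Kat76]{Kato}
T.~Kato.
\newblock \emph{Perturbation Theory for Linear Operators}.
\newblock Second edition, Springer, 1976.

\bibitem[LLTZ24]{LLTZ}
C.~Labb\'e, B.~Laslier, F.~Toninelli and L.~Zambotti.
\newblock Convergence of dynamical stationary fluctuations.
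\newblock arXiv:2404.18803, 2024.

\bibitem[McS34]{McShane}
E.~J. McShane.
\newblock Extension of range of functions.
\newblock \emph{Bull. Amer. Math. Soc.} \textbf{40} (1934), 837--842.

\bibitem[Suz17]{Suzuki}
K.~Suzuki.
\newblock Convergence of Brownian motions on metric measure spaces under Riemannian curvature-dimension conditions.
\newblock arXiv:1703.07234, 2017.

\bibitem[Tro58]{Trotter}
H.~F. Trotter.
\newblock Approximation of semi-groups of operators.
\newblock \emph{Pacific J. Math.} \textbf{8} (1958), 887--919.

\bibitem[Zam04]{Zam04}
L.~Zambotti.
\newblock Fluctuations for a $\nabla\varphi$ interface model with repulsion from a wall.
\newblock \emph{Probab. Theory Related Fields} \textbf{129} (2004), 315--339.

\bibitem[Zam06]{Zam06}
L.~Zambotti.
\newblock Convergence of approximations of monotone gradient systems.
\newblock \emph{J. Evol. Equ.} \textbf{6} (2006), 601--619. arXiv:math/0603474.

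\end{thebibliography}

\end{document}
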